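\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{{\mathbb{T}^{3}}}
\newcommand{\R}{{\mathbb{R}^{3}}}
\newcommand{\Sp}{{\mathbb{S}^{2}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\none}[1]{\|#1\|_{L^1(W)}}
\newcommand{\ninf}[1]{\|#1\|_{L^\infty(W)}}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of hypocoercivity\\ for a thermostatted Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Boltzmann gas on the torus in contact with a heat bath of
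nonuniform temperature. Evans and Pilakoutas showed that, if self
collisions are weak, all solutions with given Gaussian bounds are global
and relax exponentially to one stationary state.

We give a shorter, self-contained proof of their full theorem. The main
simplification is in the pointwise decay of the linear flow. One
application of H\"older's inequality replaces the iterated Duhamel
expansion and its decomposition into regions. The linear flow is
constructed by a Neumann series, and one fixed point gives existence,
return to the initial class and contraction for the nonlinear flow.
\end{abstract}

\section{Introduction}

A gas coupled to a bath of nonuniform temperature settles, if it settles
at all, into a steady state for which no formula is known. Its stability
must therefore be proved without knowing the state. Evans and Pilakoutas
\cite{EP} recently did this for the Boltzmann equation with weak self
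collisions, for large data and large temperature variations. The purpose
of this paper is to prove their relaxation theorem more simply. We use no
estimate from \cite{EP} and no ergodic theorem. The tools are the
classical collisional changes of variables, elementary inequalities and
Banach's fixed point theorem.

\subsection{Model and Notation}

Let \(\T=\R/\mathbb Z^3\) and \(0\le\alpha<1\). The equation is
\begin{equation}\label{eq:boltzmann}
 \partial_tf+v\cdot\nabla_xf=(1-\alpha)Q(f,M)+\alpha Q(f,f),
 \qquad (x,v)\in\T\times\R.
\end{equation}
The operator \(Q\), recalled in Section~\ref{sec:model}, has the
isotropic kernel \(|v-v_*|^\gamma/(4\pi)\), with any \(\gamma\ge0\).
The bath is
\[
 M(x,v)=(2\pi\tau(x))^{-3/2}e^{-|v|^2/(2\tau(x))},
 \qquad 0<\tau_-\le\tau(x)\le\tau_+<\infty,
\]
where \(\tau\) is measurable. If the bounds on \(\tau\) hold only almost
everywhere, we modify it on a null set.

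Fix \(0<a<1/(2\tau_+)\), and put \(W(v)=e^{a|v|^2}\) and
\(\jb v=(1+|v|^2)^{1/2}\). We work in \(E=L^1(W)\cap L^\infty(W)\), with
\[
 \none f=\int W|f|,\qquad \ninf f=\sup W|f|,\qquad
 \|f\|=\none f+\ninf f .
\]
An integral with no domain or measure is over \(\T\times\R\), and suprema
of functions defined almost everywhere are essential suprema. Unless we
say otherwise, constants depend only on \(a,\gamma,\tau_-,\tau_+\).

\subsection{Main Result}

For \(R>0\), let
\[
 \mathcal R_R=\Bigl\{f\in E:\quad f\ge0,\quad \int f=1,\quad \|f\|\le R\Bigr\}.
\]
Mild solutions are understood as in \cite{EP}; see
Definition~\ref{def:mild}.

\begin{theorem}[Exponential relaxation]\label{thm:main}
There are \(R_*\ge1\), \(c_*\in(0,1)\) and \(t_c,C>0\), determined by
\(a,\gamma,\tau_-,\tau_+\), with the following properties. Let
\(R\ge R_*\) and \(0\le\alpha\le\alpha_0:=c_*/R\).
\begin{enumerate}
\item[(i)] The set \(\mathcal R_R\) is not empty, and each
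\(f_{\rm in}\in\mathcal R_R\) is the initial value of exactly one global
mild solution \(f\) of \eqref{eq:boltzmann}.
\item[(ii)] The map \(f_{\rm in}\mapsto f(t_c)\) sends \(\mathcal R_R\)
into itself and has Lipschitz constant at most \(1/2\) for \(\|\cdot\|\).
\item[(iii)] The set \(\mathcal R_R\) contains exactly one stationary
state \(F_\alpha\), and for all \(t\ge0\),
\[
 \|f(t)-F_\alpha\|+\int_t^\infty\none{\jb v^\gamma(f(s)-F_\alpha)}\dd s
 \le C\,2^{-\lfloor t/t_c\rfloor}\|f_{\rm in}-F_\alpha\|.
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{EP}, with one small addition. There
\(\alpha_0\) and \(C\) depend on \(R\) in an unspecified way, whereas here
\(\alpha_0=c_*/R\) and \(C\) is independent of \(R\). We do not revisit
the results of \cite{EP} on entropy.

\subsection{Previous Work}

\paragraph{Nonequilibrium stationary states.}
Stable steady states of the Boltzmann equation with nearly isothermal
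walls were obtained by Esposito, Guo, Kim and Marra \cite{EGKM} and, for
Maxwell boundary conditions, by Medina \cite{Medina}. Fr\"ohlich and Gang
\cite{FG} treated weak self collisions in a bath of constant temperature.
Evans and Menegaki \cite{EM} proved linear stability for a BGK model with
a nonuniform bath. The only earlier proof of Theorem~\ref{thm:main} that
we know is in \cite[Sections~3 and~4]{EP}.

We keep the outline of that proof: linear decay in \(L^1(W)\), then in
\(L^\infty(W)\), then perturbation in \(\alpha\). We also take from
\cite{EP} the time-integrated moment, the weight \(W^{1/2}\) for
uniqueness, the comparison with a Maxwellian that gives the return to
\(\mathcal R_R\), and the passage from a periodic solution to a stationary
one. Our kernel bound \eqref{eq:kernel} is of Grad's type \cite{Grad}, and
an equivalent bound is in \cite[Lemma~3.8]{EP}.

\paragraph{Probabilistic methods.}
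Ca\~nizo, Cao, Evans and Yolda\c s \cite{CCEY} showed that two collisions
separated by a free flight give the lower bound required by Harris's
theorem, and \cite{EP} follows them. Section~\ref{sec:L1} uses the same
mechanism, written for a spatial density rather than for measure
solutions. Its last step is the short proof of Harris's theorem due to
Hairer and Mattingly \cite{HM}, in the form given by Ca\~nizo and Mischler
\cite[Section~3]{CM}.

\paragraph{Transfer between norms.}
The usual route from integral bounds to pointwise bounds is to substitute
Duhamel's formula into itself, as in Vidav \cite{Vidav}, Guo \cite{Guo}
and Mischler and Weng \cite{MW}. This is the route of \cite{EP}. Duan,
Huang, Wang and Yang \cite[Lemma~3.1]{DHWY} bounded the quadratic
collision term by powers of a supremum norm and of a local density, while
treating the linear gain by the iterated formula. Our inequality
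\eqref{eq:gain-holder} is modelled on theirs. We apply it to the linear
gain, where it makes the iteration unnecessary.

\paragraph{Well-posedness.}
Exponential weights in time, and absolute values inserted to obtain a
nonnegative solution, are standard devices. Deducing positivity from mass
conservation and an \(L^1\) bound is in the spirit of Crandall and Tartar
\cite{CT}. The change of variables in Lemma~\ref{lem:bilinear} is the one
behind the cancellation lemma of \cite{ADVW}.

\subsection{Method of Proof}

The proof differs from that of \cite{EP} in three main places.

\paragraph{Pointwise decay.}
Let \(f\) be a linear solution of zero mass, decaying like
\(e^{-\eta t}\) in \(L^1(W)\). Let \(N\) be the supremum of
\(e^{\eta t}W|f|\) on a time interval, and let \(\rho(t,x)\) be a velocity
average of this function. H\"older's inequality bounds the weighted gain
by \(C\jb v^\gamma N^{1-\theta}\rho^\theta\), where
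\(\theta=1/(\gamma+5)\). A free flight of duration \(s\) turns the
\(L^1\) bound on \(\rho\) into a pointwise bound at the cost of a factor
\(s^{-3}\). This singularity is the reason that short flights are cut out
in \cite[Proposition~3.10]{EP}. For \(\rho^\theta\), Jensen's inequality
reduces the cost to \(s^{-3\theta}\), which is integrable. Duhamel's
formula then gives \(N\le CN^{1-\theta^2}\) whenever \(N\ge1\). There is
no need to treat short flights, large velocities or the singularity of the
kernel separately.

\paragraph{Construction of the linear flow.}
The bath gain is one power of \(\jb v\) smaller than the loss. After
multiplication by \(e^{-\lambda t}\) it is therefore a small perturbation
in both norms at once. A Neumann series gives the flow together with its
source estimates. This replaces the monotone iteration, truncated weights
and comparison arguments of
\cite[Proposition~3.2, Lemmas~3.9 and~3.11]{EP}.

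\paragraph{The nonlinear flow.}
We solve the equation with right side
\(Q(f,(1-\alpha)M+\alpha|f|)\) by a contraction in a ball of signed
functions. The fixed point turns out to be nonnegative, so it solves
\eqref{eq:boltzmann}. The iteration need not preserve positivity, and so
we need no theory for the equation with a frozen collision partner. The
Lipschitz bound used for this fixed point also gives the return to
\(\mathcal R_R\) and the contraction, which are proved separately in
\cite[Lemmas~4.3 and~4.4]{EP}.

\paragraph{Plan of the paper.}
Section~\ref{sec:model} recalls the collision operator and the notion of
solution. Section~\ref{sec:linear} treats \(\alpha=0\), and
Section~\ref{sec:nonlinear} proves Theorem~\ref{thm:main}.

\section{The Thermostatted Model}\label{sec:model}

\subsection{The Collision Operator}

We have \(Q(f,g)=Q^+(f,g)-\nu[g]f\), where
\begin{align*}
 Q^+(f,g)(v)&=\frac1{4\pi}\int_\R\int_\Sp|v-v_*|^\gamma f(v')g(v_*')\dd\sigma\dd v_*,
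 &\nu[g](v)&=\int_\R|v-v_*|^\gamma g(v_*)\dd v_*,\\
 v'&=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,
 &v_*'&=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{align*}
The substitution \(\sigma\mapsto-\sigma\) shows that
\(Q^+(f,g)=Q^+(g,f)\). Exchanging pre- and post-collisional velocities
shows that \(\int_\R Q(f,g)\dd v=0\). From
\(W(v)W(v_*)=W(v')W(v_*')\) and \(|v-v_*|\le\jb v\jb{v_*}\) we get
\begin{equation}\label{eq:Q-sup}
 W|Q^+(f,g)|\le C\jb v^\gamma\ninf f\ninf g,
 \qquad |\nu[g]|\le C\jb v^\gamma\ninf g .
\end{equation}

For the bath we write \(Q(f,M)=Kf-\nu f\), with \(Kf=Q^+(f,M)\) and
\(\nu=\nu[M]\). Since
\(ce^{-|v|^2/(2\tau_-)}\le M\le Ce^{-|v|^2/(2\tau_+)}\), there is
\(\nu_0>0\) such that
\begin{equation}\label{eq:nu}
 2\nu_0\jb v^\gamma\le\nu(x,v)\le C\jb v^\gamma .
\end{equation}
The lower bound holds because \(|v-v_*|\ge\jb v\) when \(|v_*|\ge1\) and
\(v\cdot v_*\le0\).

We also need Carleman's form of the gain \cite{Carleman}. In terms of the
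collision normal \(n\in\Sp\), one has \(v'=v+((v_*-v)\cdot n)n\), and
\(\mathrm d\sigma/(4\pi)\) becomes
\(|(v-v_*)\cdot n|\dd n/(2\pi|v-v_*|)\). Write \(v_*=v+rn+z\) with
\(z\perp n\). As \(\pm n\) give the same collision, we may take \(r>0\)
and multiply by two. Then \(v'=u:=v+rn\), \(v_*'=v+z\) and
\(\mathrm du=r^2\dd r\dd n\). Hence
\(Q^+(f,G)(v)=\int_\R k_G(v,u)f(u)\dd u\), where
\begin{equation}\label{eq:carleman}
 k_G(v,u)=\frac1{\pi r}\int_{n^\perp}(r^2+|z|^2)^{\frac{\gamma-1}2}G(v+z)\dd z,
 \qquad r=|u-v|,\quad n=\frac{u-v}r .
\end{equation}

\subsection{Solutions Along Characteristics}

Put \(D=\partial_t+v\cdot\nabla_x\), and let \(f\in C([0,T];L^1)\) and
\(\Phi\in L^1((0,T)\times\T\times\R)\). The substitution
\(x\mapsto x+tv\) turns \(D\) into \(\partial_t\). Thus \(Df=\Phi\) holds
in distributions exactly when
\begin{equation}\label{eq:characteristics}
 f(t,x+tv,v)=f(0,x,v)+\int_0^t\Phi(s,x+sv,v)\dd s,\qquad 0\le t\le T.
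\end{equation}
We use the representative of \(f\) given by this formula. It is absolutely
continuous on almost every characteristic, so \(D|f|=\sgn(f)Df\). If
\(0\le\mu(t,x,v)\le C\jb v^\gamma\), an integrating factor shows that
\(Df+\mu f=\Phi\) is equivalent to Duhamel's formula
\begin{equation}\label{eq:duhamel}
\begin{gathered}
 f(t,x,v)=e^{-I(t)}f(0,x-tv,v)+\int_0^te^{-I(s)}\Phi(t-s,x-sv,v)\dd s,\\
 I(s)=\int_0^s\mu(t-s',x-s'v,v)\dd s'.
\end{gathered}
\end{equation}
The same formula then holds from any later starting time.

\begin{definition}[Mild solution]\label{def:mild}
A mild solution of \eqref{eq:boltzmann} on \([0,T]\) is a nonnegative
\(f\in C([0,T];L^1(W))\), bounded in \(L^\infty(W)\), for which
\eqref{eq:duhamel} holds with \(\mu=(1-\alpha)\nu+\alpha\nu[f]\) and
\(\Phi=(1-\alpha)Kf+\alpha Q^+(f,f)\). It is global if this is so for
every \(T\).
\end{definition}

By \eqref{eq:Q-sup}, all collision terms are integrable in this class.
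Mild and distributional solutions therefore coincide in it. In particular,
the two notions of stationary state agree in \(\mathcal R_R\).

\begin{lemma}[Damped transport]\label{lem:transport}
Let \(f\) be given by \eqref{eq:duhamel}, with \(\mu\ge\omega(v)>0\). Then
\begin{equation}\label{eq:transport-sup}
 \ninf{f(t)}\le\ninf{f(0)}+\sup_{s\le t}\ninf{\Phi(s)/\omega}.
\end{equation}
If \(f(0)\in L^1(W)\) and \(\Phi\in L^1(0,T;L^1(W))\), then
\(f\in C([0,T];L^1(W))\), its norm is absolutely continuous, and
\begin{equation}\label{eq:transport-one}
 \frac{\mathrm d}{\mathrm dt}\none f+\none{\omega f}\le\none\Phi .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \(\int_0^\infty\omega e^{-\omega s}\dd s=1\).
For the rest, integrate \(D|f|+\mu|f|\le|\Phi|\) along characteristics and
then against \(W\). This shows that \(\mu f\), and hence \(Df\), belongs to
\(L^1(0,T;L^1(W))\), and it gives \eqref{eq:transport-one}. The continuity
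statements follow from \eqref{eq:characteristics} for \(f\) and \(|f|\),
since free transport is a strongly continuous group of isometries of
\(L^1(W)\).
\end{proof}

\begin{lemma}[Mass and sign]\label{lem:sign}
Suppose that \(Df=Q(f,G)\) on \([0,T]\), where \(f\) and \(G\) are bounded
in \(L^\infty(W)\) and \(G\ge0\). Then \(\int f(t)\) is constant. If
\(f(0)\ge0\), then \(f(t)\ge0\).
\end{lemma}

\begin{proof}
Since \(G\ge0\), we have \(D|f|=\sgn(f)Q(f,G)\le Q(|f|,G)\). Both
\(Q(f,G)\) and \(Q(|f|,G)\) have integral zero. Hence
\(\int f(t)=\int f(0)\) and \(\int|f(t)|\le\int|f(0)|\). If \(f(0)\ge0\),
these give \(\int|f(t)|\le\int f(t)\), so \(f(t)\ge0\).
\end{proof}

\section{Linear Estimates}\label{sec:linear}

\subsection{Bounds for the Gain}

The three upper bounds that we need are all consequences of one integral,
\eqref{eq:kernel-integral} below.

\begin{lemma}[Gain against a Gaussian]\label{lem:gain}
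Let \(0\le G(v)\le Ae^{-b|v|^2}\) with \(b>a\), and put
\(\theta=1/(\gamma+5)\). There is \(C=C(a,b,A,\gamma)\) such that, for
every function \(f\) of velocity and \(h=W|f|\),
\begin{align}
 W|Q^+(f,G)|&\le C\jb v^{\gamma-1}\sup h,\label{eq:gain-sup}\\
 \int_\R W|Q^+(f,G)|\dd v&\le C\int_\R\jb u^{\gamma-1}h(u)\dd u,\label{eq:gain-one}\\
 W|Q^+(f,G)|&\le C\jb v^\gamma(\sup h)^{1-\theta}
 \Bigl(\int_\R\jb u^{-\gamma-4}h(u)\dd u\Bigr)^\theta.\label{eq:gain-holder}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:carleman} we have \(r^2+|z|^2=|v-(u+z)|^2\) and
\(|v|^2-|u|^2=|v+z|^2-|u+z|^2\). Therefore
\[
 (r^2+|z|^2)^{\frac{\gamma-1}2}\le\frac{\jb v^\gamma\jb{u+z}^\gamma}r,
 \qquad
 \frac{W(v)}{W(u)}G(v+z)\le Ae^{-(b-a)|v+z|^2}e^{-a|u+z|^2}.
\]
Now \(|v+z|\ge|v\cdot n|\), and
\(\int_{n^\perp}\jb{u+z}^\gamma e^{-a|u+z|^2}\dd z\le Ce^{-a(u\cdot n)^2/2}\).
So, for some \(c>0\),
\begin{equation}\label{eq:kernel}
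 \frac{W(v)}{W(u)}k_G(v,u)\le C\jb v^\gamma\ell(v,u),
 \qquad \ell(v,u)=r^{-2}e^{-3c[(v\cdot n)^2+(u\cdot n)^2]}=\ell(u,v).
\end{equation}
Since \(r=u\cdot n-v\cdot n\), we have
\(\ell\le r^{-2}e^{-cr^2-c(v\cdot n)^2}\). Also
\(\jb u\le(1+r)\jb v\). For \(j\ge0\) and \(1\le q<3/2\), polar
coordinates centred at \(v\) give
\begin{equation}\label{eq:kernel-integral}
\begin{aligned}
 \int_\R\jb u^j\ell(v,u)^q\dd u
 &\le\jb v^j\int_0^\infty(1+r)^jr^{2-2q}e^{-cr^2}\dd r
 \int_\Sp e^{-c(v\cdot n)^2}\dd n\\
 &\le C_{j,q}\jb v^{j-1},
\end{aligned}
\end{equation}
because the angular integral is
\(2\pi\int_{-1}^1e^{-c|v|^2y^2}\dd y\le C/\jb v\).

The case \((j,q)=(0,1)\) gives \eqref{eq:gain-sup}. The case
\((j,q)=(\gamma,1)\), with \(u\) and \(v\) exchanged, gives
\eqref{eq:gain-one}. Finally, let \(p=\gamma+5\) and
\(q=p/(p-1)\le5/4\). H\"older's inequality gives
\[
 \int_\R\ell\,h\dd u
 \le\Bigl(\int_\R\jb u\,\ell^q\dd u\Bigr)^{1/q}
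 \Bigl(\int_\R\jb u^{1-p}h^p\dd u\Bigr)^{1/p}.
\]
The first factor is bounded, by \eqref{eq:kernel-integral} with \(j=1\).
Using \(h^p\le(\sup h)^{p-1}h\) in the second proves
\eqref{eq:gain-holder}.
\end{proof}

With \(b=1/(2\tau_+)\), the lemma applies to \(K\), uniformly in \(x\).

\subsection{Construction of the Flow with a Source}

For \(T>0\), define
\begin{align*}
 \|f\|_{X_T}&=\sup_{t\le T}\|f(t)\|+\int_0^T\none{\jb v^\gamma f(t)}\dd t,\\
 \|\Phi\|_{Y_T}&=\sup_{t\le T}\ninf{\Phi(t)/\jb v^{\gamma}}+\int_0^T\none{\Phi(t)}\dd t.
\end{align*}
Let \(X_T\) be the Banach space of \(f\in C([0,T];L^1(W))\) with finite
norm, and \(Y_T\) that of measurable \(\Phi\) with finite norm. For
\(\lambda>0\), put \(\omega_\lambda=\lambda+\nu_0\jb v^\gamma\). Then
\begin{equation}\label{eq:epsilon}
 \varepsilon_\lambda:=\sup_v\frac{\jb v^{\gamma-1}}{\omega_\lambda(v)}
 \longrightarrow0\qquad\text{as }\lambda\to\infty,
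\end{equation}
since the quotient is at most
\(\min\{\jb v^\gamma/\lambda,\ 1/(\nu_0\jb v)\}\).

\begin{proposition}[The linear equation]\label{prop:linear}
For \(f_0\in E\) and \(\Phi\in Y_T\), the problem
\begin{equation}\label{eq:linear}
 Df=Q(f,M)+\Phi,\qquad f(0)=f_0,
\end{equation}
has a unique solution in \(X_T\), and
\(\|f\|_{X_T}\le C_T(\|f_0\|+\|\Phi\|_{Y_T})\).
\end{proposition}

\begin{proof}
For \(g=e^{-\lambda t}f\), the equation reads
\(Dg+(\lambda+\nu)g=Kg+e^{-\lambda t}\Phi\). Let \(\|\cdot\|_X'\) and
\(\|\cdot\|_Y'\) be the equivalent norms obtained by replacing
\(\jb v^\gamma\) with \(\omega_\lambda\) in the definitions above. By
Lemma~\ref{lem:transport}, the solution of \(Dg+(\lambda+\nu)g=\Psi\) with
\(g(0)=f_0\) satisfies
\[
 \|g\|_X'\le2\bigl(\|f_0\|+\|\Psi\|_Y'\bigr).
\]
By \eqref{eq:gain-sup} and \eqref{eq:gain-one},
\(\|Kg\|_Y'\le C\varepsilon_\lambda\|g\|_X'\), with \(C\) independent of
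\(\lambda\). Fix \(\lambda\) with \(C\varepsilon_\lambda\le1/4\). The
problem then has the form \(g=g_1+\mathcal Kg\), where \(\mathcal K\) is
linear with norm at most \(1/2\) and
\(\|g_1\|_X'\le2(\|f_0\|+\|\Phi\|_Y')\). Its unique solution is
\(\sum_{k\ge0}\mathcal K^kg_1\), which obeys the stated bound.
\end{proof}

Write \(P_tf_0\) for the solution with \(\Phi=0\). By uniqueness,
\((P_t)\) is a semigroup on \(E\). By Lemma~\ref{lem:sign} it preserves
mass and positivity, so it does not increase the unweighted \(L^1\) norm.

\subsection{Weighted \texorpdfstring{\(L^1\)}{L1} Decay}\label{sec:L1}

Mixing by transport enters the proof through one observation. Let \(U\)
be a translate of \([0,1]^3\), and let \(s>0\). As \(v\) ranges over
\(U\), the point \(x-sv\) ranges over a cube of side \(s\). This cube
covers the torus at least \(\lfloor s\rfloor^3\) times and at most
\((s+1)^3\) times. Hence, for \(\rho\ge0\) on \(\T\),
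\begin{equation}\label{eq:cover}
 \frac{\lfloor s\rfloor^3}{s^3}\|\rho\|_{L^1(\T)}
 \le\int_U\rho(x-sv)\dd v
 \le\Bigl(1+\frac1s\Bigr)^3\|\rho\|_{L^1(\T)}.
\end{equation}
The lower bound gives decay in \(L^1(W)\), and the upper bound will
transfer it to \(L^\infty(W)\).

\begin{proposition}[Decay in \(L^1(W)\)]\label{prop:L1}
There are \(C>0\) and \(\eta\in(0,\nu_0]\) such that
\(\none{P_tf_0}\le Ce^{-\eta t}\none{f_0}\) for all \(t\ge0\) and all
\(f_0\in E\) with \(\int f_0=0\).
\end{proposition}

\begin{proof}
\emph{Moment bound.} Let \(f(t)=P_tf_0\), for any \(f_0\in E\). By
\eqref{eq:nu}, \eqref{eq:transport-one} and \eqref{eq:gain-one},
\[
 \frac{\mathrm d}{\mathrm dt}\none f
 \le\int\bigl(C\jb v^{\gamma-1}-2\nu_0\jb v^\gamma\bigr)W|f|
 \le-\nu_0\none f+C\|f\|_{L^1},
\]
since the bracket is at most \(-\nu_0\) outside a fixed ball. As
\(\|f(t)\|_{L^1}\le\|f_0\|_{L^1}\), there is \(\Lambda>0\) with
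\begin{equation}\label{eq:drift}
 \none{P_tf_0}\le e^{-\nu_0t}\none{f_0}+\Lambda\|f_0\|_{L^1}.
\end{equation}
Define \(\delta>0\) by \(e^{-3\nu_0}=1-2\delta\), and fix \(L\ge2\) with
\(4\Lambda e^{-aL^2}\le\delta\). Let \(B=\{|v|\le L\}\) and
\(U=[0,1]^3\subset B\).

\emph{Lower bound.} Let \(f_0\ge0\), and put
\(m=\int_{\T\times B}f_0\) and \(\rho_B(t,x)=\int_Bf(t,x,v)\dd v\).
Keeping only \(1\le|z|\le2\) in \eqref{eq:carleman} shows that \(k_M\) has
a positive lower bound on \(B\times B\), uniformly in \(x\). Also \(\nu\)
is bounded on \(\T\times B\). The two terms of \eqref{eq:duhamel}
therefore give \(c\in(0,1)\) such that, for \(v\in B\) and \(t\le3\),
\[
 f(t,x,v)\ge cf_0(x-tv,v),\qquad
 f(t,x,v)\ge c\int_0^t\rho_B(t-s,x-sv)\dd s .
\]
The first inequality yields \(\|\rho_B(t)\|_{L^1(\T)}\ge cm\). Integrate
the second over \(v\in U\), keep \(1\le s\le2\), and use
\eqref{eq:cover}. This yields \(\rho_B(t,x)\ge c^2m/8\) for
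\(2\le t\le3\). The second inequality with \(t=3\) and \(0\le s\le1\) now
gives
\begin{equation}\label{eq:minorisation}
 P_3f_0\ge\kappa\,\one_U(v)\int_{\T\times B}f_0,\qquad\kappa=c^3/8 .
\end{equation}

\emph{Contraction.} Let \(\int f_0=0\). Each of the positive and negative
parts \(f_0^\pm\) has mass \(\frac12\|f_0\|_{L^1}\), of which at least
\(m_0=\frac12\|f_0\|_{L^1}-e^{-aL^2}\none{f_0}\) lies in \(\T\times B\).
By \eqref{eq:minorisation}, the two functions
\(P_3f_0^\pm-\kappa m_0\one_U\) are nonnegative. Their difference is
\(P_3f_0\), so adding their integrals gives
\[
 \|P_3f_0\|_{L^1}\le\|f_0\|_{L^1}-2\kappa m_0
 =(1-\kappa)\|f_0\|_{L^1}+2\kappa e^{-aL^2}\none{f_0}.
\]
Combining this with \eqref{eq:drift} and the choice of \(L\), we obtain
\[
 \kappa\none{P_3f_0}+2\Lambda\|P_3f_0\|_{L^1}
 \le(1-\delta)\,\kappa\none{f_0}+\Bigl(1-\frac\kappa2\Bigr)2\Lambda\|f_0\|_{L^1}.
\]
Thus \(P_3\) is a strict contraction on functions of zero mass, for a norm
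equivalent to that of \(L^1(W)\). Iterate, and use \eqref{eq:drift}
between multiples of \(3\). Decreasing \(\eta\) if necessary, we may take
\(\eta\le\nu_0\).
\end{proof}

\subsection{Weighted \texorpdfstring{\(L^\infty\)}{L-infinity} Decay}

We write Duhamel's formula once and use it in two ways. Its supremum in
\(v\) bounds the solution by a density, and its integral in \(v\) bounds
the density.

\begin{proposition}[Decay in both norms]\label{prop:decay}
There is \(C>0\) such that \(\|P_tf_0\|\le Ce^{-\eta t}\|f_0\|\) for all
\(t\ge0\) and all \(f_0\in E\) with \(\int f_0=0\).
\end{proposition}

\begin{proof}
Assume \(\|f_0\|=1\), fix \(T>0\), and for \(t\le T\) put
\[
 h=e^{\eta t}W|P_tf_0|,\qquad
 \rho(t,x)=\int_\R\jb v^{-\gamma-4}h\dd v,\qquad
 N=\sup_{t\le T}\,\sup_{x,v}h .
\]
By Proposition~\ref{prop:linear}, \(N\) is finite. We must bound it
independently of \(T\), and we may suppose that \(N\ge1\). By
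Proposition~\ref{prop:L1}, \(\|\rho(t)\|_{L^1(\T)}\le C\).

The function \(g=e^{\eta t}P_tf_0\) solves \(Dg+(\nu-\eta)g=Kg\), and
\(\nu-\eta\ge\nu_0\jb v^\gamma\). So \eqref{eq:duhamel} and
\eqref{eq:gain-holder} give
\begin{equation}\label{eq:key}
 h(t,x,v)\le1+CN^{1-\theta}\int_0^t\jb v^\gamma e^{-\nu_0\jb v^\gamma s}
 \rho(t-s,x-sv)^\theta\dd s .
\end{equation}
Taking the supremum, we find
\begin{equation}\label{eq:N}
 N\le1+CN^{1-\theta}(\sup\rho)^\theta .
\end{equation}

On each cube \(U=k+[0,1]^3\), \(k\in\mathbb Z^3\), Jensen's inequality and
\eqref{eq:cover} give
\[
 \int_U\rho(t-s,x-sv)^\theta\dd v
 \le\Bigl(\int_U\rho(t-s,x-sv)\dd v\Bigr)^\theta
 \le C\Bigl(1+\frac1s\Bigr)^{3\theta}.
\]
Multiply \eqref{eq:key} by \(\jb v^{-\gamma-4}\) and integrate in \(v\).
Since \(\sum_U\sup_U\jb v^{-4}<\infty\) and \(3\theta<1\),
\[
 \rho(t,x)\le C+CN^{1-\theta}\int_0^\infty e^{-\nu_0s}\Bigl(1+\frac1s\Bigr)^{3\theta}\dd s
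 \le CN^{1-\theta}.
\]
Now \eqref{eq:N} becomes \(N\le CN^{1-\theta^2}\), with \(C\) independent
of \(T\). Hence \(N\le C^{1/\theta^2}\). Together with
Proposition~\ref{prop:L1}, this proves the claim.
\end{proof}

\section{Nonlinear Well-Posedness and Relaxation}\label{sec:nonlinear}

\subsection{The Collision Term and Uniqueness}

The quadratic term loses a factor \(\jb v^\gamma\), which is exactly what
Proposition~\ref{prop:linear} recovers.

\begin{lemma}[Bilinear bound]\label{lem:bilinear}
There is \(C_1\ge1\) such that
\(\|Q(f,g)\|_{Y_T}\le C_1\|f\|_{X_T}\|g\|_{X_T}\) for all \(f,g\in X_T\).
\end{lemma}

\begin{proof}
The supremum in the \(Y_T\) norm is bounded by \eqref{eq:Q-sup}. For the
time integral it suffices to prove
\[
 \none{Q(f,g)}\le C\bigl(\none{\jb v^\gamma f}\ninf g+\ninf f\none{\jb v^\gamma g}\bigr).
\]
For the loss this again follows from \eqref{eq:Q-sup}. In the gain,
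\(\sigma\mapsto-\sigma\) exchanges \(f\) and \(g\), so we need only
consider the part where \(\sigma\cdot(v-v_*)\ge0\).

Fix \(\sigma\) and \(v_*\), and put \(y=v-v_*\), so that
\(v'-v_*=(y+|y|\sigma)/2\). This map halves the component of \(y\)
orthogonal to \(\sigma\). On \(\{\sigma\cdot y\ge0\}\), its component
along \(\sigma\) increases with \(\sigma\cdot y\) at rate at least
\(1/2\). Thus \(v\mapsto v'\) is injective there, with Jacobian at least
\(1/8\). Moreover \(|y|\le2|v'-v_*|\le2\jb{v'}\jb{v_*}\). Since
\(W(v)=W(v')W(v_*')/W(v_*)\), this part of
\(\int_\R W|Q^+(f,g)|\dd v\) is at most
\[
 C\ninf g\int_\R\frac{\jb{v_*}^\gamma}{W(v_*)}\dd v_*
 \int_\R\jb{v'}^\gamma W(v')|f(x,v')|\dd v' .
\]
Integration in \(x\) finishes the proof.
\end{proof}

Uniqueness is required among all mild solutions, however large. For the
weight \(W^{1/2}\), any such solution can play the role of \(G\) in
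Lemma~\ref{lem:gain}.

\begin{lemma}[Uniqueness]\label{lem:unique}
For \(0\le\alpha<1\), two mild solutions \(f,g\) on \([0,T]\) with
\(f(0)=g(0)\) coincide.
\end{lemma}

\begin{proof}
By the symmetry of \(Q^+\), the function \(w=e^{-\lambda t}(f-g)\) solves
\[
 Dw+\bigl(\lambda+(1-\alpha)\nu+\alpha\nu[f]\bigr)w=Q^+(w,G)-\alpha\nu[w]g,
\]
where \(G=(1-\alpha)M+\alpha(f+g)\). Both \(G\) and \(g\) are at most
\(Ae^{-a|v|^2}\) for some \(A\). Let \(N=\sup W^{1/2}|w|<\infty\). Apply
\eqref{eq:gain-sup} with \((a/2,a)\) in place of \((a,b)\), and note that
\(|\nu[w]|\le CN\jb v^\gamma\). The right side of the equation is then
bounded by \(C_AN\jb v^{\gamma-1}W^{-1/2}\), with \(C_A\) independent of
\(\lambda\). The damping is at least \((1-\alpha)\omega_\lambda\). So
\eqref{eq:transport-sup}, with \(a/2\) in place of \(a\), gives
\(N\le C_A(1-\alpha)^{-1}\varepsilon_\lambda N\). By \eqref{eq:epsilon},
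\(N=0\) when \(\lambda\) is large.
\end{proof}

\subsection{Existence and Contraction on One Interval}

By Proposition~\ref{prop:decay}, we can fix \(t_c>0\) such that
\begin{equation}\label{eq:tc}
 \|P_{t_c}f_0\|\le\tfrac14\|f_0\|\qquad\text{whenever }f_0\in E,\ \int f_0=0 .
\end{equation}
Write \(X=X_{t_c}\), and let \(C_0\ge1\) be the constant of
Proposition~\ref{prop:linear} for \(T=t_c\). Since \(a<1/(2\tau_+)\), the
bath \(M\), regarded as constant in time, satisfies
\(\|M\|\le\|M\|_X\le C_M\) for some \(C_M\ge1\). Set \(R_*=4C_0C_M\). All
these constants depend only on \(a,\gamma,\tau_\pm\).

\begin{proposition}[The flow up to \(t_c\)]\label{prop:nonlinear}
Let \(R\ge R_*\) and \(0\le\alpha\le(40C_0^3C_1R)^{-1}\). Every
\(f_0\in\mathcal R_R\) is the initial value of a mild solution \(f\) on
\([0,t_c]\), of unit mass, with \(\|f\|_X\le2C_0R\) and
\(f(t_c)\in\mathcal R_R\). Two such solutions satisfy
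\begin{equation}\label{eq:difference}
 \|f-g\|_X\le2C_0\|f_0-g_0\|,\qquad
 \|f(t_c)-g(t_c)\|\le\tfrac12\|f_0-g_0\|.
\end{equation}
\end{proposition}

\begin{proof}
For \(f\in X\), let \(\Gamma(f)\in X\) be the solution of
\eqref{eq:linear} with zero initial value and source
\(\alpha Q(f,|f|-M)\). The sources for \(f\) and \(g\) differ by
\[
 \alpha Q(f-g,|f|-M)+\alpha Q(g,|f|-|g|).
\]
On the closed ball of radius \(2C_0R\) in \(X\),
Proposition~\ref{prop:linear} and Lemma~\ref{lem:bilinear} therefore give
\begin{equation}\label{eq:lipschitz}
 \|\Gamma(f)-\Gamma(g)\|_X\le\alpha C_0C_1(4C_0R+C_M)\|f-g\|_X
 \le\frac1{8C_0}\|f-g\|_X .
\end{equation}
As \(\Gamma(0)=0\), we also have \(\|\Gamma(f)\|_X\le R/4\) on this ball.
The function \(t\mapsto P_tf_0\) has norm at most \(C_0R\) in \(X\). By
Banach's theorem, the ball contains a solution of
\begin{equation}\label{eq:fixed-point}
 f(t)=P_tf_0+\Gamma(f)(t).
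\end{equation}
It satisfies \(Df=Q(f,(1-\alpha)M+\alpha|f|)\). By Lemma~\ref{lem:sign} it
is nonnegative and has unit mass. Hence it is a mild solution of
\eqref{eq:boltzmann}.

Since \(f_0-M\) has zero mass, \eqref{eq:tc} and \eqref{eq:fixed-point}
give
\[
 \|f(t_c)\|\le\|P_{t_c}(f_0-M)\|+\|P_{t_c}M\|+\frac R4
 \le\frac{R+C_M}4+C_0C_M+\frac R4\le R .
\]
For two solutions, \eqref{eq:lipschitz} and \eqref{eq:fixed-point} give
\(\|f-g\|_X\le C_0\|f_0-g_0\|+\frac18\|f-g\|_X\), which implies the first
bound in \eqref{eq:difference}. Using \eqref{eq:tc} once more,
\[
 \|f(t_c)-g(t_c)\|\le\frac14\|f_0-g_0\|+\frac1{8C_0}\|f-g\|_X
 \le\frac12\|f_0-g_0\|.\qedhere
\]
\end{proof}

\subsection{Global Solutions and the Stationary State}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(c_*=(80C_0^4C_1)^{-1}\). For \(R\ge R_*\) and \(\alpha\le c_*/R\),
Proposition~\ref{prop:nonlinear} applies with radius \(R\) and also with
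radius \(R'=2C_0R\). The class \(\mathcal R_R\) contains \(M\). In either
class, applying the proposition on successive intervals of length \(t_c\)
gives a global mild solution \(S_tf_{\rm in}\). It is unique by
Lemma~\ref{lem:unique}. This proves (i), and (ii) is contained in
Proposition~\ref{prop:nonlinear}.

The set \(\mathcal R_R\) is closed in \(E\), so \(S_{t_c}\) has a fixed
point \(F_\alpha\in\mathcal R_R\). By \eqref{eq:difference}, it has no
other fixed point in \(\mathcal R_{R'}\). For \(0\le s\le t_c\), the
density \(S_sF_\alpha\) belongs to \(\mathcal R_{R'}\), and uniqueness of
solutions gives
\[
 S_{t_c}S_sF_\alpha=S_sS_{t_c}F_\alpha=S_sF_\alpha .
\]
Hence \(S_sF_\alpha=F_\alpha\), and \(F_\alpha\) is stationary.
Conversely, any stationary state in \(\mathcal R_R\) is fixed by
\(S_{t_c}\), so it equals \(F_\alpha\).

Finally, let \(f(t)=S_tf_{\rm in}\) with \(f_{\rm in}\in\mathcal R_R\).
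By \eqref{eq:difference}, for every integer \(k\ge0\),
\[
 \|f(kt_c+\cdot)-F_\alpha\|_X\le2C_0\|f(kt_c)-F_\alpha\|
 \le2C_0\,2^{-k}\|f_{\rm in}-F_\alpha\|.
\]
The left side of the estimate in (iii) is at most the sum of these
\(X\) norms over \(k\ge\lfloor t/t_c\rfloor\). This proves (iii) with
\(C=4C_0\).
\end{proof}

\section*{Use of large language models}
This paper, including its proofs, was written by a large language model.

\end{document}
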